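# A Short Correctness Proof for Computing Why-Provenance in $\mathcal{ELHI}^n_\bot$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit why-provenance for description logic ontologies whose axioms are annotated with provenance variables. Bourgaux, Ozaki and Peñaloza showed that a completion algorithm finds, in exponential time, exactly the annotated assertions entailed by an $\mathcal{ELHI}^n_\bot$ ontology, and that it detects unsatisfiability. We give a short, self-contained proof of this theorem, for the same algorithm and with no additional hypothesis. The original proof follows the annotated chase step by step. Ours reads a model off the saturated set, giving each anonymous element its concepts by one explicit formula. The same model yields their query rewriting theorem, in which we also repair a boundary case.

## 1 Introduction

A description logic (DL) ontology combines facts about individuals with general statements about concepts and roles. Its consequences may rest on long chains of axioms, and users often need to know which axioms were involved. In databases, this question is answered by *why-provenance* (Buneman et al. 2001), an instance of semiring provenance (Green et al. 2007). Each fact receives a variable, and each result is associated with the sets of variables used by its derivations.

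Bourgaux, Ozaki and Peñaloza (2023), cited below as BOP, give a model-theoretic provenance semantics for the DL $\mathcal{ELHI}^n_\bot$. Their main algorithmic theorem states that the why-provenance of assertions is computed by a completion algorithm in exponential time. Their method for conjunctive queries is built on it.

The hard part of this theorem is completeness. Because of inverse roles, the chase can add concepts to an anonymous element at any time, using either its parent or its children. BOP reconstruct this history by induction on chase steps, tracking products of monomials through every case. Unsatisfiability and individuals absent from the ontology then need separate arguments.

In this work, we avoid that reconstruction. We give each anonymous element all of its concepts when it is created, by applying the saturated inclusions *once* to what it receives from its parent. One completion rule shows that a second application would add nothing. Another shows that the element has nothing new to send back to its parent. We thus obtain a model whose named part consists of the derived assertions, and all completeness claims follow together.

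The paper proceeds as follows.

- Section 2 fixes the language and its provenance semantics.
- Section 3 presents the completion algorithm and proves the main theorem (Theorem 3.2).
  - We first treat repeated conjuncts and soundness (Lemmas 3.3–3.5).
  - We then construct the model (Lemmas 3.6–3.9).
- Section 4 derives the rewriting theorem for conjunctive queries (Theorem 4.3).
- Section 5 compares the proof with earlier work, and Section 6 concludes.

The semantics, algorithms and theorems are due to BOP, and building a model from a saturated set is a standard method for non-annotated DLs. Our contribution is the proof for annotated ontologies. It invokes no result from the literature. The main theorem is proved in the main text, and the details for queries are in Appendix A.

## 2 Preliminaries

We recall the definitions of BOP, specialized to why-provenance.

### 2.1 The $\mathcal{ELHI}^n_\bot$ Language

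Let $\mathsf{N_C}$, $\mathsf{N_R}$ and $\mathsf{N_I}$ be disjoint sets of concept, role and individual names. A *role* $P,Q$ is a role name $R$ or its inverse $R^-$. We set $(R^-)^-=R$ and read $R^-(a,b)$ as $R(b,a)$. An ontology in *normal form* is a finite set of *assertions* $A(a)$ and $R(a,b)$, with $A\in\mathsf{N_C}$, and of *inclusions*

$$A\sqsubseteq B,\quad A\sqcap A'\sqsubseteq B,\quad A\sqsubseteq\exists P,\quad \exists P.A\sqsubseteq B,\quad P\sqsubseteq Q,\quad P\sqcap Q\sqsubseteq\bot,$$

where $A,A'\in\mathsf{N_C}\cup\{\top\}$, $B\in\mathsf{N_C}\cup\{\bot\}$, and $\exists P$ abbreviates $\exists P.\top$. General $\mathcal{ELHI}^n_\bot$ ontologies may also nest $\sqcap$ and $\exists$ on the left of concept inclusions. The individuals occurring in $\mathcal O$ form the set $\mathsf{ind}(\mathcal O)$.

### 2.2 Why-Provenance

**Annotations.** Fix a finite set $\mathsf X$ of variables. A *monomial* is a subset of $\mathsf X$, written as a product. Multiplication is union, so $mm=m$, and $1$ is the empty monomial. The semiring $\mathsf{Why}[\mathsf X]$ consists of all sets of monomials, added by union and multiplied pairwise. We identify $m$ with $\{m\}$. In an *annotated ontology* $\mathcal O$, each axiom carries one element of $\mathsf X\cup\{1\}$. Different axioms may carry the same one.

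**Semantics.** An *interpretation* $\mathcal I$ has a non-empty domain $\Delta$ and specifies $a^{\mathcal I}\in\Delta$, $A^{\mathcal I}\subseteq\Delta\times\mathsf{Why}[\mathsf X]$ and $R^{\mathcal I}\subseteq\Delta^2\times\mathsf{Why}[\mathsf X]$. Inverting a role swaps the first two coordinates. Further, $\top^{\mathcal I}=\Delta\times\{1\}$, $\bot^{\mathcal I}=\emptyset$, and

$$\begin{aligned}
(C\sqcap D)^{\mathcal I}&=\{(d,\kappa\kappa')\mid (d,\kappa)\in C^{\mathcal I},\ (d,\kappa')\in D^{\mathcal I}\},\\
(\exists P.C)^{\mathcal I}&=\{(d,\kappa\kappa')\mid (d,e,\kappa)\in P^{\mathcal I},\ (e,\kappa')\in C^{\mathcal I}\}.
\end{aligned}$$

The interpretation satisfies:

- $(A(a),\kappa)$ if $(a^{\mathcal I},\kappa)\in A^{\mathcal I}$, and likewise for role assertions;
- $(C\sqsubseteq D,\kappa)$ if $(d,\kappa')\in C^{\mathcal I}$ implies $(d,\kappa\kappa')\in D^{\mathcal I}$, and likewise for $(P\sqsubseteq Q,\kappa)$;
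- $(P\sqcap Q\sqsubseteq\bot,\kappa)$ if no pair of elements is related by both $P$ and $Q$.

Models, satisfiability and entailment are defined as usual.

**Queries.** A *conjunctive query* (CQ) $q$ is a finite multiset of atoms $A(y)$ and $R(y,y')$ together with a tuple of answer terms. Terms are variables or individuals, and we allow $A=\top$. A *match* of $q(\vec a)$ in $\mathcal I$ maps the terms to $\Delta$, sending each individual $b$ to $b^{\mathcal I}$ and the answer tuple to $\vec a^{\mathcal I}$. It also selects, for each occurrence of an atom, an annotation with which its image holds. The *value* of the match is the product of these annotations, and $\mathsf{prov}_{\mathcal I}(q(\vec a))$ is the set of all values.

We write $\mathcal O\models(q(\vec a),\kappa)$ if $\kappa\in\mathsf{prov}_{\mathcal I}(q(\vec a))$ for every model $\mathcal I$ of $\mathcal O$. The *provenance* $\mathcal P(\alpha,\mathcal O)$ of an assertion or query $\alpha$ is the sum of all $\kappa$ with $\mathcal O\models(\alpha,\kappa)$.

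## 3 Annotated Assertion Entailment

Fix an annotated ontology $\mathcal O$ in normal form with $N\geq1$ axioms; the empty ontology is trivial. Let $\mathsf{Ind}=\mathsf{ind}(\mathcal O)\cup\{a_\top\}$, where $a_\top$ is a fresh individual. Let $\Sigma$ consist of $\bot$ and the concept names of $\mathcal O$. Let $\mathsf{Mon}$ be the set of monomials over the at most $N$ variables used in $\mathcal O$.

### 3.1 Completion Algorithm

A *conjunction* $M$ is a finite multiset over $\Sigma$, with $\top$ standing for the empty one. We obtain $\mathsf{cap}(M)$ by lowering every multiplicity greater than $N$ to $N$. The algorithm stores all conjunctions in capped form. It starts from $\mathcal O$ together with:

- $(\top(a),1)$ for $a\in\mathsf{Ind}$, and $(A\sqsubseteq A,1)$ for $A\in\Sigma\cup\{\top\}$;
- $(P\sqsubseteq P,1)$ and $(\exists P.\bot\sqsubseteq\bot,1)$ for the role names of $\mathcal O$ and their inverses;
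- a copy of each $(P\sqsubseteq Q,v)$ and $(P\sqcap Q\sqsubseteq\bot,v)$ of $\mathcal O$ with both roles inverted.

The next definition names a group of premises that BOP use both in their rules and in their query rewriting. It expresses that $M$ at an element forces $C$ at its $Q$-successors.

**Definition 3.1.** A pair $(M,n)$ is a *$Q$-support of $C$* in a set of annotated axioms if, for some $k,k'\geq0$, this set contains

- $(Q\sqsubseteq P_i,m_i)$ and $(\exists P_i^-.A_i\sqsubseteq B_i,n_i)$ for $1\le i\le k$,
- $(\top\sqsubseteq B'_j,o_j)$ for $1\le j\le k'$, and
- $(B_1\sqcap\dots\sqcap B_k\sqcap B'_1\sqcap\dots\sqcap B'_{k'}\sqsubseteq C,n_0)$,

with $M=A_1\sqcap\dots\sqcap A_k$ and $n=n_0\prod_i m_in_i\prod_j o_j$. We regard these axioms as part of the support, and call $k$ its *degree*.

The *saturation* $\mathcal S$ is the closure of the initial set under the following rules. Each conclusion is annotated with the product of the annotations of the premises, where a support $(M,n)$ contributes $n$. These are the rules of BOP, with pairs that differ only by an inverse role written on one line.

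| Rule | Premises | Conclusion |
|---|---|---|
| $\mathsf{CR}^T_0$ | $A\sqsubseteq\exists Q,\ \ Q\sqsubseteq P_1,\ \ Q\sqsubseteq P_2,\ \ P_1\sqcap P_2\sqsubseteq\bot$ | $A\sqsubseteq\bot$ |
| $\mathsf{CR}^T_1$ | $P_1\sqsubseteq P_2,\ \ P_2\sqsubseteq P_3$ | $P_1\sqsubseteq P_3$ |
| $\mathsf{CR}^T_2$ | $M\sqsubseteq A,\ \ A\sqcap L\sqsubseteq C$, with $\bot$ not in $M,L$ | $\mathsf{cap}(M\sqcap L)\sqsubseteq C$ |
| $\mathsf{CR}^T_3$ | $A\sqsubseteq\exists Q,\ \ Q\sqsubseteq P,\ \ \exists P.C\sqsubseteq D$, a $Q$-support $(M,n)$ of $C$ | $\mathsf{cap}(A\sqcap M)\sqsubseteq D$ |
| $\mathsf{CR}^A_1$ | $A_1(a),\dots,A_k(a),\ \ A_1\sqcap\dots\sqcap A_k\sqsubseteq B$ | $B(a)$ |
| $\mathsf{CR}^A_{2,3}$ | $P(a,b),\ \ A(b),\ \ \exists P.A\sqsubseteq B$ | $B(a)$ |
| $\mathsf{CR}^A_{4,5}$ | $R(a,b),\ \ R\sqsubseteq P$ | $P(a,b)$ |
| $\mathsf{CR}^A_{6,7}$ | $R(a,b),\ \ P(a,b),\ \ R\sqcap P\sqsubseteq\bot$ | $\bot(a)$ |

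Here $M,L$ are conjunctions and $A,A_i,B,C,D\in\Sigma\cup\{\top\}$. In particular, $\mathsf{CR}^A_1$ applies to $\top(a)$ and $\top\sqsubseteq B$.

**Theorem 3.2** (BOP, Section 6.1.1). *Let $\alpha$ be an assertion and $m$ a monomial.*

1. *If $(\alpha,m)\in\mathcal S$, then $\mathcal O\models(\alpha,m)$. If in addition $\alpha=A(a_\top)$, then $\mathcal O\models(A(c),m)$ for all $c\in\mathsf{N_I}$.*
2. *Suppose that $\mathcal O$ is satisfiable and $\mathcal O\models(\alpha,m)$.*
   - *(a) If the individuals of $\alpha$ lie in $\mathsf{ind}(\mathcal O)$, then $(\alpha,m)\in\mathcal S$.*
   - *(b) If $\alpha=A(c)$ with $c\notin\mathsf{ind}(\mathcal O)$, then $(A(a_\top),m)\in\mathcal S$.*
3. *If $\mathcal O$ is unsatisfiable, then $\mathcal S$ contains some $(\bot(a),n)$ with $a\in\mathsf{Ind}$.*
4. *$\mathcal S$ can be computed in time $2^{\mathrm{poly}(|\mathcal O|)}$.*

### 3.2 Types and Soundness

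A *type* is a set $\Gamma\subseteq\Sigma\times\mathsf{Mon}$. For a finite list $W$ of such pairs, with repetitions allowed, let $\mathsf{con}(W)$ be the conjunction of its first components and $\prod W$ the product of its second components. Define

$$\Gamma(M)=\{\textstyle\prod W\mid W\text{ is a list over }\Gamma\text{ with }\mathsf{con}(W)=M\}.$$

In particular, $\Gamma(\top)=\{1\}$.

**Lemma 3.3.** *Every list $W$ has a sublist $W'$ with $\mathsf{con}(W')=\mathsf{cap}(\mathsf{con}(W))$ and $\prod W'=\prod W$. Moreover, $\Gamma(\mathsf{cap}(M))=\Gamma(M)$.*

*Proof.* Suppose that more than $N$ entries have first component $A$. For each variable occurring in these entries, keep one of them that contains it. This keeps at most $N$ entries. Keep further ones to reach exactly $N$, and delete the rest. Doing so for each $A$ gives $W'$, and hence $\Gamma(M)\subseteq\Gamma(\mathsf{cap}(M))$. For the converse, repeat entries and use $mm=m$. ∎

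Call an interpretation *monomial* if all its annotations lie in $\mathsf{Mon}$. Every model of $\mathcal O$ contains a monomial model, obtained by deleting all other tuples. Indeed, left-hand sides then carry only annotations from $\mathsf{Mon}$, so any tuple that an axiom requires has its annotation in $\mathsf{Mon}$ and was kept. *Entailment of assertions and queries can therefore be checked on monomial models.*

In a monomial interpretation $\mathcal J$ we have $\mathsf{cap}(M)^{\mathcal J}=M^{\mathcal J}$, by Lemma 3.3 applied to the type $\{(A,s)\mid A\in\Sigma,\ (d,s)\in A^{\mathcal J}\}$ of each element $d$.

**Lemma 3.4.** *Let $\mathcal J$ satisfy the axioms of a $Q$-support $(M,n)$ of $C$ of degree $k$. If $(d,e,w)\in Q^{\mathcal J}$ and $(d,s)\in M^{\mathcal J}$, then $(e,w^kns)\in C^{\mathcal J}$.*

*Proof.* Write $s=s_1\cdots s_k$ with $(d,s_i)\in A_i^{\mathcal J}$. Then $(e,wm_in_is_i)\in B_i^{\mathcal J}$ and $(e,o_j)\in (B'_j)^{\mathcal J}$. Apply the last axiom of the support. ∎

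**Lemma 3.5.** *Every monomial model $\mathcal J$ of $\mathcal O$ satisfies every member of $\mathcal S$.*

*Proof.* The initial axioms hold and capping is harmless, so it suffices to check the rules without $\mathsf{cap}$. The premises of $\mathsf{CR}^T_0$ force $A^{\mathcal J}=\emptyset$, and those of $\mathsf{CR}^A_{6,7}$ cannot all hold. Rules $\mathsf{CR}^T_1$, $\mathsf{CR}^T_2$ and $\mathsf{CR}^A_1$ to $\mathsf{CR}^A_5$ are immediate from the definition of satisfaction.

For $\mathsf{CR}^T_3$, let the first three premises carry $v$, $m$ and $o$, and let $(d,s_0)\in A^{\mathcal J}$ and $(d,s)\in M^{\mathcal J}$. There is $(d,e,w)\in Q^{\mathcal J}$ with $w=s_0v$. Then $(d,e,wm)\in P^{\mathcal J}$, and $(e,w^kns)\in C^{\mathcal J}$ by Lemma 3.4. Hence $d$ is in $D$ with annotation $wm\cdot w^kns\cdot o=s_0s\cdot vmno$, as required. ∎

### 3.3 Forest Model

Applying the saturated inclusions once to a type $\Gamma$ gives the type

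$$\Gamma^*=\{(B,ns)\mid B\in\Sigma,\ M\text{ a conjunction},\ (M\sqsubseteq B,n)\in\mathcal S,\ s\in\Gamma(M)\}.$$

The axioms $(A\sqsubseteq A,1)$ ensure that $\Gamma\subseteq\Gamma^*$. We call $\Gamma$ *closed* if $\Gamma^*=\Gamma$, and *consistent* if it contains no pair $(\bot,s)$. The next lemma says that one application is enough.

**Lemma 3.6.** *If $\Gamma^*$ is consistent, then it is closed.*

*Proof.* Let $(C,t)\in\Gamma^{**}$. There is a list $W$ over $\Gamma^*$ such that, for some $n$,

$$(\mathsf{con}(W)\sqsubseteq C,n)\in\mathcal S\quad\text{and}\quad t=n\textstyle\prod W.\tag{1}$$

Choose such a list with as few entries outside $\Gamma$ as possible, and suppose that $(A,s)$ is one of these entries. Since $(A,s)\in\Gamma^*$, there is a list $U$ over $\Gamma$ with $(\mathsf{con}(U)\sqsubseteq A,m)\in\mathcal S$ and $s=m\prod U$. Replace this entry of $W$ by $U$, obtaining a list $W_1$ with $t=nm\prod W_1$.

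Neither $U$ nor $W$ mentions $\bot$, so $\mathsf{CR}^T_2$ gives $(\mathsf{cap}(\mathsf{con}(W_1))\sqsubseteq C,nm)\in\mathcal S$. The sublist of $W_1$ provided by Lemma 3.3 therefore satisfies (1), with $nm$ in place of $n$. It has fewer entries outside $\Gamma$, a contradiction. Thus $W$ is a list over $\Gamma$, and $(C,t)\in\Gamma^*$. ∎

For the rest of this subsection, assume that *$\mathcal S$ contains no assertion $(\bot(a),n)$*. We build a forest, possibly infinite, in which each node $d$ has a type $\Gamma_d$.

- The roots are the individuals $a\in\mathsf{Ind}$, with $\Gamma_a=\{(A,s)\mid A\in\Sigma,\ (A(a),s)\in\mathcal S\}$.
- A node $d$ has one child $e$ for each $(A\sqsubseteq\exists Q,v)\in\mathcal O$ and each $s_0\in\Gamma_d(A)$. With $w=s_0v$, its type is $\Gamma_e=\Theta_e^*$, where

$$\Theta_e=\{(B,wmns)\mid (Q\sqsubseteq P,m)\in\mathcal S,\ (\exists P^-.A'\sqsubseteq B,n)\in\mathcal O,\ s\in\Gamma_d(A')\}.$$

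Whenever we consider a child $e$ of $d$, the letters $A,Q,v,s_0,w$ refer to the data that created it.

**Lemma 3.7.** *Let $e$ be a child of $d$, let $C\in\Sigma\cup\{\top\}$, and let $t\in\Gamma_e(C)$. Then $t=w^kns$ for some $Q$-support $(M,n)$ of $C$ in $\mathcal S$ of degree $k$, with $\bot$ not in $M$, and some $s\in\Gamma_d(M)$. If $k=0$, then $(\top\sqsubseteq C,t)\in\mathcal S$.*

*Proof.* For $C=\top$, use $(\top\sqsubseteq\top,1)$. Otherwise, $t=n_0t_1\cdots t_k$ with $(B_1\sqcap\dots\sqcap B_k\sqsubseteq C,n_0)\in\mathcal S$ and $(B_i,t_i)\in\Theta_e$. In turn, $t_i=wm_in_is_i$ with $(Q\sqsubseteq P_i,m_i)\in\mathcal S$, $(\exists P_i^-.A_i\sqsubseteq B_i,n_i)\in\mathcal O$ and $s_i\in\Gamma_d(A_i)$. These axioms form the required support, with $k'=0$ and $s=s_1\cdots s_k$. ∎

**Lemma 3.8.** *Every $\Gamma_d$ is consistent and closed. Moreover, for every child $e$ of $d$,*

$$(Q\sqsubseteq P,m),\ (\exists P.C\sqsubseteq D,o)\in\mathcal S\ \text{ and }\ t\in\Gamma_e(C)\quad\text{imply}\quad(D,wmto)\in\Gamma_d.\tag{2}$$

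*Proof.* Root types are consistent by assumption and closed by $\mathsf{CR}^A_1$. Suppose that $\Gamma_d$ is consistent and closed, and let $e$ be a child of $d$.

To prove (2), write $t=w^kns$ as in Lemma 3.7. Rule $\mathsf{CR}^T_3$ gives $(\mathsf{cap}(A\sqcap M)\sqsubseteq D,vmno)\in\mathcal S$. By Lemma 3.3, $s_0s\in\Gamma_d(\mathsf{cap}(A\sqcap M))$. As $\Gamma_d$ is closed, it contains $D$ with the monomial $vmno\cdot s_0s=wmto$.

Now apply (2) to $(Q\sqsubseteq Q,1)$ and $(\exists Q.\bot\sqsubseteq\bot,1)$. Since $\Gamma_d$ is consistent, so is $\Gamma_e$. By Lemma 3.6, $\Gamma_e$ is closed. The lemma follows by induction on depth. ∎

Define a monomial interpretation $\mathcal F$ on the nodes as follows. Each $a\in\mathsf{Ind}$ denotes itself, and every other individual denotes $a_\top$. Put $(d,s)\in B^{\mathcal F}$ iff $(B,s)\in\Gamma_d$. For each role $P$, let $P^{\mathcal F}$ consist of:

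- (i) $(a,b,m)$, for $(P(a,b),m)\in\mathcal S$;
- (ii) $(d,e,wm)$, for $e$ a child of $d$ and $(Q\sqsubseteq P,m)\in\mathcal S$;
- (iii) $(e,d,wm)$, for $e$ a child of $d$ and $(Q\sqsubseteq P^-,m)\in\mathcal S$.

This definition is compatible with taking inverses.

**Lemma 3.9.** *$\mathcal F$ is a model of $\mathcal O$.*

*Proof.* The assertions hold because they belong to $\mathcal S$. For a concept inclusion with right-hand side $B\in\Sigma$, it suffices to show that the required pair lies in the relevant type. When $B=\bot$, consistency then shows that the left-hand side is empty.

- $A\sqsubseteq B$ and $A\sqcap A'\sqsubseteq B$ hold because types are closed, using Lemma 3.3 if the left-hand side was capped.
- $A\sqsubseteq\exists Q$ holds by the choice of children and by (ii) with $(Q\sqsubseteq Q,1)$.
- For $\exists P.A\sqsubseteq B$, consider the tuple of $P^{\mathcal F}$ involved. Use $\mathsf{CR}^A_{2,3}$ in case (i), implication (2) in case (ii), and $\Theta_e\subseteq\Gamma_e$ in case (iii).
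- An axiom $P\sqsubseteq P'$ or $P\sqcap P'\sqsubseteq\bot$ holds at a pair iff its inverted copy holds at the reversed pair, and both copies are in $\mathcal S$. So only two cases need checking.
  - The pair consists of roots and $P$ is a role name. Use $\mathsf{CR}^A_{4,5}$, or $\mathsf{CR}^A_{6,7}$ and consistency.
  - The pair is $(d,e)$ with $e$ a child of $d$. For $P\sqsubseteq P'$, use $\mathsf{CR}^T_1$. If $P\sqcap P'\sqsubseteq\bot$ failed, then $\mathsf{CR}^T_0$ would give some $(A\sqsubseteq\bot,n)\in\mathcal S$. This is impossible, since $s_0\in\Gamma_d(A)$ and $\Gamma_d$ is closed and consistent. ∎

### 3.4 Correctness and Complexity

*Proof of Theorem 3.2.* (1) The first claim is Lemma 3.5. For the second, take any model $\mathcal I$ and reinterpret $a_\top$ as $c^{\mathcal I}$. The result is still a model, since $a_\top$ does not occur in $\mathcal O$, so $(c^{\mathcal I},m)\in A^{\mathcal I}$.

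(2) Since $\mathcal O$ has a monomial model, Lemma 3.5 shows that $\mathcal S$ contains no $(\bot(a),n)$. Hence $\mathcal F$ is a model of $\mathcal O$ and satisfies $(\alpha,m)$. By the definition of $\mathcal F$, this is the conclusion of (a) or (b), respectively.

(3) This is the contrapositive of Lemma 3.9.

(4) There are $(N+1)^{|\Sigma|}$ capped conjunctions and at most $2^N$ monomials in $\mathsf{Mon}$, so $|\mathcal S|\leq2^{\mathrm{poly}(|\mathcal O|)}$. A rule instance has $O(N|\Sigma|)$ premises, if we ignore repetitions of $(\top\sqsubseteq\top,1)$ and $(\top(a),1)$, which have no effect. Trying all instances therefore takes exponential time, and at most $|\mathcal S|$ rounds are needed. ∎

**Corollary 3.10.** *For arbitrary annotated $\mathcal{ELHI}^n_\bot$ ontologies, annotated assertion entailment can be decided, and the provenance of an assertion computed, in exponential time.*

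*Proof.* Wherever normal form requires a name but a complex concept $C$ occurs, replace $C$ by a fresh name $A$ and add $(C\sqsubseteq A,1)$. Every model of the new ontology is a model of the old one, because $C^{\mathcal I}\subseteq A^{\mathcal I}$ and the constructors are monotone. Conversely, each old model extends to a new one by setting $A^{\mathcal I}=C^{\mathcal I}$. Linearly many steps thus produce a normal form with the same entailments over the non-fresh names.

By Lemma 3.5 and Theorem 3.2(3), $\mathcal S$ reveals whether the ontology is unsatisfiable, in which case everything is entailed. Otherwise, $\mathcal F$ shows that only monomials are entailed, and that no entailed role assertion involves an individual outside $\mathsf{ind}(\mathcal O)$. Theorem 3.2 covers the remaining cases. ∎

## 4 Conjunctive Queries

BOP answer CQs by eliminating variables that can be matched to anonymous elements, and then evaluating the resulting queries over the assertions of $\mathcal S$. Their rewriting step can be stated in terms of supports.

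**Definition 4.1.** We write $(q,m)\to(q',mu)$ if $q'$ and $u$ arise as follows.

1. Choose a variable $x$ of $q$ that is not an answer term and occurs in no atom $R(x,x)$. List the occurrences of atoms containing $x$ as $P_i(y_i,x)$ and $C_j(x)$. The set $V$ of the terms $y_i$ must contain at most one individual.
2. Choose $(A\sqsubseteq\exists Q,v)\in\mathcal O$. For each $i$, choose $(Q\sqsubseteq P_i,m_i)\in\mathcal S$. For each $j$, choose a $Q$-support $(M_j,n_j)$ of $C_j$ in $\mathcal S$, of degree $k_j$, with $\bot$ not in $M_j$. Put $u=v\prod_im_i\prod_jn_j$.
3. Delete the atoms containing $x$.
   - (a) If $V\neq\emptyset$, pick $y_0\in V$, taking the individual if there is one. Substitute $y_0$ for all terms of $V$, also in the answer tuple.
   - (b) If $V=\emptyset$, require that some $k_j\geq1$, and put $y_0=x$.
4. Add $A(y_0)$, and add $A'(y_0)$ for each occurrence of a name $A'$ in each $M_j$. Keep at most $N$ copies of each concept atom.

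The set $\mathsf{Rew}(q,\mathcal O)$ consists of the pairs reachable from $(q,1)$ in zero or more steps.

This is the definition of BOP (Section 6.2), with the treatment of individuals and answer terms made explicit and with clause 3(b) added. Their step selects an element of $V$, so it is undefined when $V=\emptyset$. That case never arises if every variable of $q$ is connected to an individual or an answer term. For other queries, both the clause and its side condition are needed.

**Example 4.2.** Let $q=\exists x\,C(x)$ and

$$\mathcal O=\{(A(a),v_1),\ (A\sqsubseteq\exists R,v_2),\ (\exists R^-.\top\sqsubseteq C,v_3)\}.$$

The provenance of $q$ is $v_1v_2v_3$, but $\mathcal S$ contains no assertion about $C$. A step with $V=\emptyset$ is therefore necessary. If the last axiom is replaced by $(\top\sqsubseteq C,v_3)$, the provenance becomes $v_3$. A step without the side condition would still produce $v_1v_2v_3$.

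Let $\mathcal D$ be the interpretation with domain $\mathsf{N_I}$ in which individuals denote themselves and concept and role names hold exactly as asserted in $\mathcal S$.

**Theorem 4.3** (BOP, Section 6.2). *Let $\mathcal O$ be satisfiable, and let all individuals of $q$ and $\vec a$ lie in $\mathsf{ind}(\mathcal O)$.*

1. *The ontology without its annotations entails $q(\vec a)$ classically iff $q^*(\vec a)$ has a match in $\mathcal D$ for some $(q^*,m^*)\in\mathsf{Rew}(q,\mathcal O)$.*
2. *$\mathcal O\models(q(\vec a),\kappa)$ iff $\kappa=m^*o$ for some $(q^*,m^*)\in\mathsf{Rew}(q,\mathcal O)$ and $o\in\mathsf{prov}_{\mathcal D}(q^*(\vec a))$.*
3. *$\mathcal P(q(\vec a),\mathcal O)$ is the sum of all these products $m^*o$.*
4. *$\mathsf{Rew}(q,\mathcal O)$ can be computed in time exponential in $|\mathcal O|+|q|$.*

*Proof sketch.* Each step is sound by Lemma 3.4. Conversely, given a match in $\mathcal F$, Lemma 3.7 supplies a step at a deepest variable, and we repeat until only roots are used. The full proof is in Appendix A. ∎

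**Corollary 4.4.** *For an arbitrary annotated $\mathcal{ELHI}^n_\bot$ ontology $\mathcal O$ and a Boolean CQ $q$ whose individuals occur in $\mathcal O$, annotated entailment can be decided, and $\mathcal P(q,\mathcal O)$ computed, in exponential time.*

## 5 Related Work on Completion and Provenance

**The original proof.** The closest work is BOP, whose Appendix D.1 proves Theorem 3.2 using the annotated chase. Completeness rests there on six lemmas. The central one is an induction on the age of an anonymous element, with a case for each chase rule that can add a concept to it. These cases merge families of premises obtained inductively, reindex and prune them, and recompute their monomials. A further induction on the chase gives item (2a). Items (2b) and (3) each require an auxiliary ontology and a comparison of saturations, and (3) also uses universality of the chase.

Here the counterpart of their central lemma is Lemma 3.7, which only unfolds a definition. The remaining work is the single replacement in Lemma 3.6 and the single use of $\mathsf{CR}^T_3$ in Lemma 3.8. No chase sequence, homomorphism or auxiliary ontology is needed. Three ingredients come from BOP: the counting argument of Lemma 3.3, the restriction to monomials for soundness, and the use of a separate successor for each annotation.

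**Completion for Horn DLs.** Proving completeness by reading a model off the derived axioms is the method used for $\mathcal{EL}$ by Baader et al. (2005) and for Horn-$\mathcal{SHIQ}$ by Kazakov (2009). Rewriting a query at a deepest variable of a forest-shaped model follows Eiter et al. (2012) and Bienvenu and Ortiz (2015), whose algorithms BOP adapt. In those settings conjunctions are sets. With provenance, $A\sqcap A$ differs from $A$, and multiplicities are capped after every inference. Lemma 3.6 is what makes the classical method work under these conditions.

**Provenance for lightweight DLs.** Calvanese et al. (2019) study provenance for DL-Lite, and Bourgaux et al. (2020) give a completion algorithm for annotated $\mathcal{ELH}^r$. Peñaloza (2021) derives complexity bounds by translating the latter algorithm into automata, taking its correctness as given. These languages do not allow qualified restrictions on inverse roles, which are the source of the long conjunctions in $\mathsf{CR}^T_3$.

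## 6 Conclusions and Future Work

We proved the completion theorem of BOP and their query rewriting theorem from one explicit model. The proof also shows that the premises $\top\sqsubseteq B'_j$ can be dropped from $\mathsf{CR}^T_3$ and from the rewriting step, since Lemma 3.7 only produces supports with $k'=0$. We did not consider the separate calculus that BOP give for their tractable fragment $\mathcal{ELHI}^{n,-}_\bot$. It would be interesting to treat that calculus, and Horn extensions of the language, in the same way.

## A Proofs for Section 4

By Lemma 3.3, limiting the copies of a concept atom to $N$ does not change which values a given mapping of the terms can have in a monomial interpretation. We may therefore ignore this operation when comparing matches.

Both directions use one identity. For a step as in Definition 4.1, monomials $r,s_0,s_j$, and $w=s_0v$, we have

$$r\cdot\prod_i wm_i\cdot\prod_j w^{k_j}n_js_j\;=\;u\cdot r\,s_0\prod_j s_j.\tag{3}$$

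Indeed, $w$ occurs at least once on the left, because $V\neq\emptyset$ or some $k_j\geq1$.

**Lemma A.1.** *If $(q,m)\to(q',mu)$ and $\mathcal J$ is a monomial model of $\mathcal O$, then $o\in\mathsf{prov}_{\mathcal J}(q'(\vec a))$ implies $uo\in\mathsf{prov}_{\mathcal J}(q(\vec a))$.*

*Proof.* Take a match of $q'(\vec a)$ with value $o$, and let $d$ be the image of $y_0$. Then $o=rs_0\prod_js_j$, where $r$ comes from the atoms inherited from $q$, $(d,s_0)\in A^{\mathcal J}$, and $(d,s_j)\in M_j^{\mathcal J}$. Choose $e$ with $(d,e,w)\in Q^{\mathcal J}$, where $w=s_0v$.

Map $x$ to $e$, the terms of $V$ to $d$, and the other terms as before. By Lemmas 3.4 and 3.5, $P_i(y_i,x)$ holds with annotation $wm_i$, and $C_j(x)$ with annotation $w^{k_j}n_js_j$. By (3), this match of $q(\vec a)$ has value $uo$. ∎

**Lemma A.2.** *Under the hypotheses of Theorem 4.3, let $(q_1,m)\in\mathsf{Rew}(q,\mathcal O)$ and $t\in\mathsf{prov}_{\mathcal F}(q_1(\vec a))$. Then $mt=m^*o$ for some $(q^*,m^*)\in\mathsf{Rew}(q,\mathcal O)$ and $o\in\mathsf{prov}_{\mathcal D}(q^*(\vec a))$.*

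*Proof.* Take a match with value $t$. We use induction on the sum of the depths of the images of the variables. If this sum is zero, the match is also a match in $\mathcal D$, and we take $(q^*,m^*)=(q_1,m)$.

Otherwise, choose a variable $x$ whose image $e$ is deepest, and let $d$ be the parent of $e$. Then $x$ is not an answer term. In $\mathcal F$, roles link $e$ only to $d$ and to the children of $e$. Hence there is no atom $R(x,x)$, and all of $V$ is mapped to $d$. In particular, $V$ contains at most one individual.

The match annotates each $P_i(y_i,x)$ with some $wm_i$, where $(Q\sqsubseteq P_i,m_i)\in\mathcal S$. By Lemma 3.7, it annotates each $C_j(x)$ with some $t_j=w^{k_j}n_js_j$, where $(M_j,n_j)$ is a $Q$-support of $C_j$ with $\bot$ not in $M_j$, and $s_j\in\Gamma_d(M_j)$. There are two cases.

- Suppose that $V\neq\emptyset$ or some $k_j\geq1$. These choices, with the axiom that created $e$, define a step $(q_1,m)\to(q',mu)$. Map $y_0$ to $d$, keep the rest of the match, and annotate the added atoms with $s_0$ and the factors of the $s_j$. By (3), this gives a match of $q'(\vec a)$ whose value $t'$ satisfies $ut'=t$.
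- Otherwise, $x$ occurs only in the atoms $C_j(x)$, and $(\top\sqsubseteq C_j,t_j)\in\mathcal S$ for each $j$. Since $\Gamma_d$ is closed, $t_j\in\Gamma_d(C_j)$. Moving $x$ to $d$ gives a match of the same query with the same value.

In both cases the sum of the depths decreases, and the induction hypothesis applies. ∎

*Proof of Theorem 4.3.* (2) Let $(q^*,m^*)\in\mathsf{Rew}(q,\mathcal O)$ and $o\in\mathsf{prov}_{\mathcal D}(q^*(\vec a))$. In every monomial model $\mathcal J$, Lemma 3.5 gives $o\in\mathsf{prov}_{\mathcal J}(q^*(\vec a))$. Repeated use of Lemma A.1 then gives $m^*o\in\mathsf{prov}_{\mathcal J}(q(\vec a))$. Conversely, an entailed $\kappa$ lies in $\mathsf{prov}_{\mathcal F}(q(\vec a))$, and Lemma A.2 applies to $(q,1)$.

(3) This follows from item (2), since addition is idempotent.

(1) Erasing the annotations of $\mathcal F$ gives a classical model. So classical entailment gives a match in $\mathcal F$, and Lemma A.2 applies. Conversely, any classical model becomes a model of $\mathcal O$ when each of its tuples is given all annotations in $\mathsf{Mon}$. If some $q^*(\vec a)$ has a match in $\mathcal D$, then item (2) gives a match of $q(\vec a)$ in that model.

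(4) A rewritten query uses only terms of $q$ and predicates from $q$, from $\mathcal O$, or $\top$. It has at most $|q|$ role atoms and at most $N$ copies of each concept atom. Thus all reachable pairs have polynomial size, and there are at most exponentially many. Each step is specified by $x$, $y_0$ and polynomially many members of $\mathcal S$. The successors of a pair can therefore be listed in exponential time, and a graph search computes $\mathsf{Rew}(q,\mathcal O)$. ∎

*Proof of Corollary 4.4.* Normalize and test satisfiability as in Corollary 3.10. If $\mathcal O$ is satisfiable, apply Theorem 4.3. Each rewritten query has polynomial size, so the values of its matches in $\mathcal D$ can be listed in exponential time by trying all assignments of assertions of $\mathcal S$ to its atoms. ∎
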